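# Suslin ccc forcing notions and forcing with σ-ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nontrivial Suslin ccc forcing generated by a real cannot be $\mathcal P(X)/I$ for an $\aleph_1$-complete ideal $I$, provided that incompatibility of triples of conditions is analytic. If we do not assume a generating real, every real added by such a quotient lies in a Cohen or a random extension. We also prove that every Suslin ccc forcing adding a dominating real forces $\mathfrak b=\aleph_1$.

## §1 A minimax theorem for Baire category

Let $I$ be an $\aleph_1$-complete ideal on a set $X$. Gitik and Shelah proved that $\mathcal P(X)/I$ is not Cohen or random forcing [GiSh 357], Hechler forcing [GiSh 412], or Cohen $\times$ random forcing [GiSh 582]. Shelah [Sh 711] excluded amoeba forcing, by an argument for forcings which add a dominating real and make $\mathfrak b$ small. For the surrounding problems see [Sh 666].

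Our main result, 3.1 and 3.2, covers all these forcings at once. It also covers forcings without dominating reals, such as eventually different forcing and Talagrand's algebra [Ta08]. Its assumption on triples holds for the usual presentations, see 2.2. We have not removed that assumption in general; §4 removes it in two cases.

The main step shows that these forcings cannot push both $\operatorname{cov}(\mathcal M)$ and $\operatorname{non}(\mathcal M)$ above the old $\operatorname{non}(\mathcal M)$. It rests on the dichotomy of this section. The closest dichotomy known to us is [Gu18, Theorem 76], which is based on [Za08] and treats Borel invariants under large cardinals and an extra consistency hypothesis. The counting argument in 1.2 is a form of Stern's [St84]. Models with ill-founded $\omega_1$ are used as in [Sh 711].

In this section we assume that every real has a sharp.

**1.1 Definition.**

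1. "$\forall^*t$" means "for comeager many $t$".
2. A *strategy in* $\mathcal X\subseteq\omega^\omega$ is a Borel function $g:\Omega^\omega\to\omega^\omega$, with $\Omega$ countably infinite and discrete, such that $\forall^*t\ g(t)\in\mathcal X$.
3. Fix a real $z$. For $\omega\le\lambda<\omega_1$, a *$\lambda$-name* is a nice name $\tau\in L[z]$ for a real in the forcing $\lambda^{<\omega}$. It is a *name in* $\mathcal X$ if $\tau(t)\in\mathcal X$ for all $L[z]$-generic $t\in\lambda^\omega$. As $\omega_1$ is inaccessible in $L[z]$, the generic $t$ are comeager, so such a name gives a strategy in $\mathcal X$.
4. For a tree $T$ on $\omega^3$ and $\gamma<\omega_1$, let $R_\gamma(x,y)$ say that the section $T(x,y)$ is ill-founded or has rank $\ge\gamma$.

Each $R_\gamma$ is Borel, and their intersection is the projection of $T$. By the boundedness theorem, every Borel relation is $R_\gamma$ for some $T$ and $\gamma$.

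**1.2 Claim.** *Assume that $\mathcal X,\mathcal Y$ are $\Sigma^1_2(z)$, $T$ is recursive in $z$, and $\gamma<\omega_1$. Then (a) or (b) holds:*

(a) *there is a countable set $\mathcal S$ of strategies in $\mathcal X$ such that for every $y\in\mathcal Y$, for some $g\in\mathcal S$, the set $\{t:\neg R_\gamma(g(t),y)\}$ is nonmeager;*

(b) *there is a name $\sigma$ in $\mathcal Y$ such that $\forall x\in\mathcal X\ \forall^*t\ R_\gamma(x,\sigma(t))$.*

*Proof.* We first note:

$(*)_1$ Let $a\in L_{\omega_1}[z]$. If $W\ne\emptyset$ is uniformly $\Sigma^1_2$ in $z$ and any real coding $a$, then there is a name in $W$.

[Why? Take $\mu<\omega_1$ so large that $a$ is coded by a real in $L[z][t]$ for generic $t\in\mu^\omega$. By Shoenfield's theorem, each such $L[z][t]$ meets $W$ and is correct about membership in $W$. Apply the maximal principle in $L[z]$.]

For a name $\tau$ in $\mathcal X$ let $U_\tau=\{y:\forall^*t\ R_\gamma(\tau(t),y)\}$.

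$(*)_2$ There are only countably many distinct sets $U_\tau$.

[Why? For a $\lambda$-name $\tau$ and $p\in\lambda^{<\omega}$, let $\mathrm{tp}_1(\tau,p)$ be the set of $u\in\omega^{<\omega}$ such that some extension of $p$ forces $u\subset\tau$. For $\beta>1$ let
$$\mathrm{tp}_\beta(\tau,p)=\big\langle\{\mathrm{tp}_\delta(\tau,p'):p'\supseteq p\}:1\le\delta<\beta\big\rangle .$$
We claim that for $D\in\mathbf\Pi^0_\beta$, the truth of "$\forall^*t\supset p\ \ \tau(t)\in D$" depends only on $D$ and $\mathrm{tp}_\beta(\tau,p)$. If $D$ is closed, it says that every $u\in\mathrm{tp}_1(\tau,p)$ has an extension in $D$. If $D$ is the complement of $\bigcup_nD_n$, with each $D_n$ in a lower $\mathbf\Pi$-class, it says that there are no $n$ and $p'\supseteq p$ with $\forall^*t\supset p'\ \ \tau(t)\in D_n$. So the claim follows by induction.

Choose $\alpha<\omega_1$ with $R_\gamma\in\mathbf\Pi^0_\alpha$. Then $U_\tau$ is determined by $\mathrm{tp}_\alpha(\tau,\emptyset)$. Whatever $\lambda$ is, this type lies in the countable set $V_{\omega\cdot(\alpha+1)}\cap L[z]$.]

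So for some $\lambda^*<\omega_1$, the set $\mathcal S$ of all $\lambda$-names in $\mathcal X$ with $\lambda\le\lambda^*$ realizes every $U_\tau$. By Shoenfield's theorem $\mathcal S\in L_{\omega_1}[z]$.

Assume that (a) fails. Then $\mathcal Y\cap\bigcap_{\tau\in\mathcal S}U_\tau\neq\emptyset$, so by $(*)_1$ there is a name $\sigma$ in this set. If $\sigma$ does not witness (b), then by $(*)_1$ there is a name $\tau$ in
$$\{x\in\mathcal X:\neg\,\forall^*t\ R_\gamma(x,\sigma(t))\}.$$
But $\sigma(t)\in U_\tau$ for every generic $t$, that is, $\forall^*t\,\forall^*s\ R_\gamma(\tau(s),\sigma(t))$. By the Kuratowski–Ulam theorem $\forall^*s\,\forall^*t\ R_\gamma(\tau(s),\sigma(t))$, a contradiction. $\square_{1.2}$

**1.3 Claim.** *Assume that $\mathcal X,\mathcal Y$ are $\mathbf\Sigma^1_2$ and $R$ is analytic. Then (a) or (b) holds:*

(a) *there is $\mathcal X_0\subseteq\mathcal X$ of size $\le\operatorname{non}(\mathcal M)$ such that $\forall y\in\mathcal Y\ \exists x\in\mathcal X_0\ \neg R(x,y)$;*

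(b) *there is $\mathcal Y_0\subseteq\mathcal Y$ of size $\le\operatorname{non}(\mathcal M)$ such that $\forall x\in\mathcal X\ \exists y\in\mathcal Y_0\ R(x,y)$.*

*Proof.* The set $\mathcal Y$ is a union of $\aleph_1\le\operatorname{non}(\mathcal M)$ Borel sets. If (b) holds for one of them, it holds for $\mathcal Y$. If (a) holds for all of them, it holds for $\mathcal Y$. So assume that $\mathcal Y$ is Borel. Choose $z$ so that $\mathcal X$ is $\Sigma^1_2(z)$, $\mathcal Y$ is $\Sigma^1_1(z)$, and $R$ is the projection of a tree $T$ recursive in $z$.

Each space $\Omega^\omega$ has a subset $Z_\Omega$ of size $\operatorname{non}(\mathcal M)$ which meets every nonmeager Borel set. If 1.2(a) holds for some $\gamma$, then the values in $\mathcal X$ of those strategies on the sets $Z_\Omega$ witness (a), since $R\subseteq R_\gamma$.

So assume that 1.2(b) holds for every $\gamma<\omega_1$. It suffices to find $\aleph_1$ strategies in $\mathcal Y$ such that for each $x\in\mathcal X$ one of them, $h$, satisfies $\forall^*t\ R(x,h(t))$. Their values in $\mathcal Y$ on the sets $Z_\Omega$ then witness (b).

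Let $(\mu_\gamma,\sigma_\gamma)$ be the $<_{L[z]}$-least pair such that $\sigma_\gamma$ is a $\mu_\gamma$-name witnessing 1.2(b) for $\gamma$. The requirement in 1.2(b) is $\Pi^1_2$ in $z$ and codes for $\gamma,\mu_\gamma,\sigma_\gamma$, so it holds iff a large enough collapse forces it over $L[z]$. Hence $\gamma\mapsto(\mu_\gamma,\sigma_\gamma)$ is definable over $L_{\omega_1}[z]$ from $z$. Let $\langle\iota_\xi:\xi<\omega_1\rangle$ list the countable Silver indiscernibles of $L[z]$.

Fix $x\in\mathcal X$ and a large regular $\chi$. There is a countable $\omega$-model $N$ of the theory of $(H(\chi),\in,x,z)$ with $\omega_1^N$ ill-founded. Indeed, the orders isomorphic to $\omega_1^N$ for countable $\omega$-models $N$ of this theory form an analytic set, which contains well-orders of arbitrarily large countable type.

Choose a nonstandard $\xi<\omega_1^N$. Computing in $N$, let $\gamma=\iota_\xi$ and $(\mu,\sigma)=(\mu_\gamma,\sigma_\gamma)$. Let $\Omega$ be the set of ordinals of $N$ below $\mu$. The $N$-generic $t\in\Omega^\omega$ are comeager. For them let $h(t)$ be the value of $\sigma$ in $N[t]$.

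$(*)_1$ If $t$ is $N$-generic, then $h(t)\in\mathcal Y$ and $R(x,h(t))$.

[Why? The $\omega$-model $N[t]$ satisfies $h(t)\in\mathcal Y$, and this $\Sigma^1_1$ statement is therefore true. It also satisfies $R_\gamma(x,h(t))$. If $T(x,h(t))$ were really well-founded, then $N[t]$ would have a rank function for it, and by induction on the tree all its values would be standard. This is impossible, as $\gamma\ge\xi$ is nonstandard.]

$(*)_2$ As $x$ varies we get at most $\aleph_1$ strategies $h$, up to renaming the elements of $\Omega$.

[Why? In $N$, the model $L_{\iota_{\xi+\omega}}[z]$ is elementary in $L_{\omega_1}[z]$ and is generated by the indiscernibles $\iota_\zeta$, $\zeta<\xi+\omega$. As $N$ is an $\omega$-model with the true $z^\#$, this model with its distinguished element $\iota_\xi$ is determined up to isomorphism by the external order type of $\xi$. Hence so is $(\Omega,\sigma)$. By [Fr73], the ordinals of a countable ill-founded $\omega$-model have order type $\beta\cdot(1+\eta)$, where $\beta<\omega_1$ and $\eta$ is the type of the rationals. So $\xi$ has type $\beta\cdot(1+\eta)+\rho$ with $\rho<\beta$, and there are only $\aleph_1$ such types.] $\square_{1.3}$

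## §2 Suslin ccc forcing notions

**2.1 Definition.**

1. A ccc forcing $\mathbb Q\subseteq\omega^\omega$ is *Suslin ccc* if its set of conditions, its order and its incompatibility relation are analytic. Such a forcing remains ccc in every generic extension [JuSh 292].
2. $\mathbb Q$ has *analytic triples* if the triples of conditions with no common extension form an analytic set.
3. We regard conditions as elements of the completion $\mathrm{ro}(\mathbb Q)$, and $\le$ always denotes the Boolean order. *Subalgebra* means complete subalgebra. By ccc, a *countably generated* subalgebra has the form $\{[\![\dot\eta\in D]\!]:D\text{ Borel}\}$ for a name $\dot\eta$ of a member of $2^\omega$.
4. We write $f=^\infty e$ if $f(n)=e(n)$ infinitely often, and $f\ne^*e$ otherwise. For $h:\omega\to(\omega+1)\setminus\{0\}$ let $\prod h=\prod_nh(n)$.
5. A complete algebra $\mathbb C$ *guesses* $h$ if there is a $\mathbb C$-name $\dot s$ of a member of $\prod h$ such that some $c\ne0$ forces $\dot s=^\infty e$ for every $e\in V\cap\prod h$. We write $\omega$ for the constant function. If $\mathbb C$ guesses $\omega$, it guesses every $h$.
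6. A *Maharam algebra* is a complete algebra with a strictly positive continuous submeasure $\nu$.

In a Maharam algebra, if $\nu(c_n)\ge\varepsilon$ for all $n$, then $\nu(\limsup c_n)\ge\varepsilon$.

**2.2 Remark.** A Suslin ccc forcing has analytic triples whenever compatible pairs have a greatest lower bound given by a Borel function. Cohen, random, Hechler, amoeba, localization and eventually different forcing all have analytic triples. So do countably generated Maharam algebras, which are Polish under $\nu(a\triangle b)$. The property is preserved by finite products.

**2.3 Observation.** *Let $\mathbb Q$ be Suslin ccc. A* code *for $b\in\mathrm{ro}(\mathbb Q)$ is a countable, possibly empty, sequence of conditions with supremum $b$.*

(a) *Incompatibility is the restriction to $\mathbb Q^2$ of a Borel relation.*

(b) *For a fixed name $\dot\eta$, the set of triples $(D,\bar p,\bar r)$ such that $D$ is a Borel code and $\bar p,\bar r$ are codes for $[\![\dot\eta\in D]\!]$ and $[\![\dot\eta\notin D]\!]$ is $\mathbf\Sigma^1_2$.*

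(c) *For $b\neq0$, the conditions below $b$ form a Suslin ccc forcing, which has analytic triples if $\mathbb Q$ does.*

*Proof.* For (a), separate the compatible from the incompatible pairs.

For (b), two sequences code complementary elements iff each member of one is incompatible with each member of the other, and their union is predense. This is the conjunction of a $\mathbf\Sigma^1_1$ and a $\mathbf\Pi^1_1$ statement. The triple is as required iff complementary pairs of codes can be assigned coherently to the nodes of $D$.

For (c), $q\le b$ iff $q$ is incompatible with all members of a code for $-b$. $\square_{2.3}$

The next claim is close to results of Shelah [Sh 480], Farah and Zapletal [FZ04], and Veličković [Ve05]. We need it for subalgebras, so we give a proof. The interleaving of gaps comes from [Sh 480], and the removal of small open sets from [So94].

**2.4 Claim.** *Assume that $\mathbb Q$ is Suslin ccc and $\mathbb C$ is a countably generated subalgebra of $\mathrm{ro}(\mathbb Q)$. Then $\mathbb C$ guesses $\omega$ or $\mathbb C$ is a Maharam algebra.*

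*Proof.* We use the following twice.

$\circledast$ Let $\mathcal F$ be a family of subsets of $\omega^\omega$, closed under subsets. If $\omega^\omega$ is not a countable union of members of $\mathcal F$, then there is a closed $F\ne\emptyset$ with no nonempty relatively open subset in $\mathcal F$.

[Why? Remove all basic open sets which are such unions.]

*Case 1: some nonzero $c\in\mathbb C$ forces that a $\mathbb C$-name $\dot f\in\omega^\omega$ is unbounded over $V$.*

For a condition $q\le c$, let $D_n(q)$ be the set of $k$ such that $q$ is compatible with $[\![\dot f(m)=k]\!]$ for some $m\le n$. By 2.3, the set of all $(q,\langle D_n(q):n<\omega\rangle)$ is analytic. Write it as the range of a continuous map $p\mapsto(q_p,\langle D_n(p):n<\omega\rangle)$ on $\omega^\omega$. Let $F\in\mathcal F$ iff
$$\exists n\ \forall a\ \exists a'\ \forall p\in F\quad D_n(p)\cap[a,a')\ne\emptyset .$$

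$(*)_1$ $\omega^\omega$ is a countable union of members of $\mathcal F$.

[Why? Otherwise take $F$ from $\circledast$. Choose nonempty relatively open $U_u\subseteq F$ and numbers $b_u\le a_u$ for $u\in2^{<\omega}$, one $u$ at a time in order of length. For $u$ of length $n$ we require:

- (i) $b_u$ exceeds all numbers chosen earlier;
- (ii) if $u$ is an immediate successor of $v$, then $\overline{U_u}\subseteq U_v$, $\operatorname{diam}U_u\le2^{-n}$, and $D_{n-1}(p)\cap[a_v,b_u)=\emptyset$ for all $p\in U_u$;
- (iii) for every $a'$, some $p\in U_u$ has $D_n(p)\cap[a_u,a')=\emptyset$.

First choose $b_u$. Then choose $U_u$ by continuity and clause (iii) for $v$. Then choose $a_u$ using $U_u\notin\mathcal F$.

For $w\in2^\omega$ let $p_w\in\bigcap_nU_{w\restriction n}$. The sets $D_n$ increase with $n$, so
$$D_l(p_w)\subseteq[0,a_{w\restriction l})\cup\bigcup_{n>l}[b_{w\restriction n},a_{w\restriction n}).$$
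The intervals $[b_u,a_u)$ are pairwise disjoint. So for $w\ne w'$, every $D_l(p_w)\cap D_l(p_{w'})$ is finite. A common extension of $q_{p_w}$ and $q_{p_{w'}}$ would therefore force $\dot f$ to be bounded over $V$. Thus these conditions form an uncountable antichain, a contradiction.]

By $(*)_1$ and diagonalization, there is a partition of $\omega$ into finite intervals $J_k$ with this property: for every $q\le c$ and all large $n$, the set $D_n(q)$ meets all but finitely many $J_k$.

Let $P=\{(n,m):m\le n<\omega\}$. Let $\langle w_k:k<\omega\rangle$ list the finite partial functions from $P$ to $\omega$, each infinitely often. Put $\dot s(n,m)=w_k(n,m)$, where $\dot f(m)\in J_k$, and put $\dot s(n,m)=0$ if this is undefined.

Given $e:P\to\omega$, $q\le c$ and a large $n$, choose a large $k$ with $w_k=e\restriction(\{n\}\times(n+1))$. Some extension of $q$ forces $\dot f(m)\in J_k$ for some $m\le n$, and hence $\dot s(n,m)=e(n,m)$. So $c$ forces $\dot s=^\infty e$. Identifying $P$ with $\omega$, we see that $\mathbb C$ guesses $\omega$.

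*Case 2: not Case 1.*

Then $\mathbb C$ is weakly distributive. Let $\dot\eta$ generate $\mathbb C$, and write $[\![D]\!]$ for $[\![\dot\eta\in D]\!]$. Call a sequence *null* if its $\limsup$ is $0$.

$(*)_2$ If $\langle c^i_n:n<\omega\rangle$ is null for each $i$, then $\langle c^i_{f(i)}:i<\omega\rangle$ is null for some $f$.

[Why? By ccc and weak distributivity, some $f\in V$ is forced to dominate eventually the function $i\mapsto\sup\{n+1:c^i_n\in G\}$.]

Every element of $\mathbb C$ is a supremum of elements $[\![K]\!]$ with $K$ compact. Indeed, the elements $b$ such that both $b$ and $-b$ have this form include the values of clopen sets, and by weak distributivity they form a $\sigma$-algebra.

The set of compact $K$ with $[\![K]\!]\ne0$ is analytic. This is because $[\![K]\!]\neq0$ iff some condition is incompatible with $[\![D]\!]$ for every clopen $D$ disjoint from $K$. Write this set as the range of a continuous map $p\mapsto K_p$. Now let $F\in\mathcal F$ iff there is no null sequence $\langle[\![D_n]\!]:n<\omega\rangle$ in which each $D_n$ is clopen and contains some $K_p$ with $p\in F$.

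$(*)_3$ $\omega^\omega$ is the union of countably many sets $F_i\in\mathcal F$.

[Why? Otherwise take $F$ from $\circledast$. Let $\langle U_i:i<\omega\rangle$ list a base of nonempty relatively open subsets of $F$, each infinitely often. By $(*)_2$ there are clopen sets $D_i$, each containing some $K_p$ with $p\in U_i$, such that $\langle[\![D_i]\!]:i<\omega\rangle$ is null. The condition $K_p\subseteq D_i$ is open in $p$. By the Baire category theorem, some $p\in F$ has $K_p\subseteq D_i$ for infinitely many $i$. Then $[\![K_p]\!]=0$, a contradiction.]

Let $C_i$ be the set of elements of $\mathbb C$ above some $[\![K_p]\!]$ with $p\in F_i$. These sets cover $\mathbb C\setminus\{0\}$. Suppose that $C_i$ has an infinite antichain. Then there are $p_n\in F_i$ with the $[\![K_{p_n}]\!]$ pairwise disjoint. By $(*)_2$ there are clopen $D_n\supseteq K_{p_n}$ with $\langle[\![D_n\setminus K_{p_n}]\!]:n<\omega\rangle$ null. Then $\langle[\![D_n]\!]:n<\omega\rangle$ is null, contradicting $F_i\in\mathcal F$.

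Todorcevic [To04] proved that a weakly distributive complete algebra is a Maharam algebra if its nonzero elements are covered by countably many sets without infinite antichains. This finishes the proof. $\square_{2.4}$

**2.5 Observation.** *Let $\mathbb C$ be a Maharam algebra which is not a measure algebra.*

(a) *$\mathbb C$ guesses every positive $h\in\omega^\omega$. The name $\dot s$ can be chosen so that, in addition, $[\![\exists^\infty n\in A\ \ \dot s(n)=e(n)]\!]\ne0$ for every $e\in\prod h$ and infinite $A\subseteq\omega$.*

(b) *For some $h\in\omega^\omega$, some $c\ne0$ forces that there is a member of $\prod h$ eventually different from all members of $V\cap\prod h$.*

*Proof.* (a) By Kalton and Roberts [KR83], a Maharam algebra with a uniformly exhaustive submeasure is a measure algebra. So for some $\varepsilon>0$ there are partitions of $1$ into any prescribed finite number of pieces, each of submeasure $\ge\varepsilon$.

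Partition $\omega$ into intervals $J_n$ of length $n+1$. Define $\dot s$ so that each possible value of $\dot s\restriction J_n$ has submeasure $\ge\varepsilon$. Then for $e\in\prod h$ and infinite $A'\subseteq\omega$,
$$[\![\exists^\infty n\in A'\ \ \dot s\restriction J_n=e\restriction J_n]\!]\ne0 .$$
This gives the additional statement.

Given $e_i\in\prod h$ for $i<\omega$, let $e$ agree with $e_i$ at the $i$-th point of $J_n$ whenever $i\le n$. It follows that $\bigwedge_i[\![\dot s=^\infty e_i]\!]\ne0$. By ccc, the infimum over all members of $\prod h$ equals such a countable infimum.

(b) $\mathbb C$ is not atomic, so it is atomless below some $c\ne0$. Partition $c$ into finitely many pieces, say $h(n)$, of submeasure $\le2^{-n}$. Let $\dot e(n)$ be the index of the piece in the generic filter, and apply the Borel–Cantelli argument. $\square_{2.5}$

The next claim is a version for subalgebras of a theorem of Shelah [Sh 630].

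**2.6 Claim.** *Assume that every real has a sharp, $\mathbb Q$ is Suslin ccc, and $\mathbb C$ is a countably generated subalgebra of $\mathrm{ro}(\mathbb Q)$. If no nonzero element of $\mathbb C$ forces that $V\cap2^\omega$ is meager in $V^{\mathbb C}$, then $\mathbb C$ has a countable dense subset.*

*Proof.* Let $\dot\eta$ generate $\mathbb C$.

$(*)_1$ If $\dot F$ is a $\mathbb C$-name of a closed nowhere dense subset of $\Omega^\omega$, then $\{t:[\![t\in\dot F]\!]\ne0\}$ is meager.

[Why? The relation "$q\Vdash t\in\dot F$" is analytic. Suppose that $(*)_1$ fails. By Jankov–von Neumann uniformization there are a nonempty open $O$ and a continuous map $t\mapsto q(t)$, defined on a dense $G_\delta$ subset of $O$, with $q(t)\Vdash t\in\dot F$.

Call a condition *sparse* if it is compatible with $q(t)$ only for a meager set of $t$. Countably many sparse conditions cannot be predense. So by ccc, some condition $p$ has no sparse extension. Let $A$ be the analytic set of $\langle t_i:i<\omega\rangle\in O^\omega$ such that some extension of $p$ is incompatible with every $q(t_i)$.

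Suppose that $A$ is nonmeager. As $A$ is closed under dropping initial terms, it is then comeager. Add Cohen reals $t_\alpha\in O$ for $\alpha<\omega_1$. The properties of $p$ and $A$ persist, by Shoenfield's theorem. For each limit $\alpha$, the model $V[\langle t_\beta:\beta<\alpha\rangle]$ therefore contains an extension $r_\alpha$ of $p$ incompatible with all $q(t_\beta)$, $\beta<\alpha$. Since $r_\alpha$ is not sparse, it has a common extension $r'_\alpha$ with some $q(t_{\alpha+n})$. The $r'_\alpha$ form an uncountable antichain, contradicting 2.1(1).

So $A$ is meager. For comeager many $\langle t_i\rangle\in O^\omega$ we thus have $p\le\bigvee_i[\![t_i\in\dot F]\!]$. The infimum of these joins is a nonzero element of $\mathbb C$. It forces that $V\cap O^\omega$ is meager, because $\{\langle t_i\rangle:\exists i\ t_i\in\dot F\}$ is meager. This contradicts our assumption.]

$(*)_2$ If $t\mapsto D_t$ is a strategy in the set of Borel codes, then there is a countable $\mathcal D\subseteq\mathbb C$ such that $\forall^*t$, $[\![\dot\eta\in D_t]\!]$ is a supremum of members of $\mathcal D$.

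[Why? Restrict $t$ to a dense $G_\delta$ set on which $D_t$ is a Borel code. Then $\{(t,a):a\in D_t\}$ is Borel. For $u\in\Omega^{<\omega}$ let $Y_u=\{a:\forall^*t\supset u\ \ a\in D_t\}$, a Borel set. Let $E$ be the Borel set of $(t,a)$ with $a\in D_t\,\triangle\,\bigcup_{u\subset t}Y_u$.

For each $a$, the set $\{t:(t,a)\in E\}$ is meager. By absoluteness, this is also forced for $a=\dot\eta$. By $(*)_1$, $\forall^*t\ [\![(t,\dot\eta)\in E]\!]=0$. Take $\mathcal D=\{[\![\dot\eta\in Y_u]\!]:u\in\Omega^{<\omega}\}$.]

Let $\mathcal X$ be the set of triples in 2.3(b) with $[\![\dot\eta\in D]\!]\ne0$, and let $\mathcal Y=\mathcal X^\omega$. For $x=(D,\bar p,\bar r)$ and $y=\langle(D_i,\bar p_i,\bar r_i):i<\omega\rangle$, let $R(x,y)$ say that for some $i$, all members of $\bar p_i$ are incompatible with all members of $\bar r$. By 2.3(a) we may take $R$ Borel. On $\mathcal X\times\mathcal Y$ it says that $[\![\dot\eta\in D_i]\!]\le[\![\dot\eta\in D]\!]$ for some $i$.

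Now 1.2(a) fails. Indeed, given countably many strategies in $\mathcal X$, let $y$ list the nonzero members of the sets $\mathcal D$ which $(*)_2$ gives for them. So 1.2(b) holds, with witness $\sigma$. Apply $(*)_2$ to each coordinate of $\sigma$. The nonzero members of the resulting sets $\mathcal D$ are dense in $\mathbb C$. $\square_{2.6}$

## §3 Forcing with σ-ideals

**3.1 Theorem.** *Assume that*

(a) *$\mathbb Q$ is Suslin ccc and has analytic triples;*

(b) *$\mathbb B$ is atomless, and is $\mathrm{ro}(\mathbb Q)$ or a countably generated subalgebra of it;*

(c) *$\mathbb B\cong\mathcal P(X)/I$ for an $\aleph_1$-complete ideal $I$.*

*Then for densely many $b\in\mathbb B$, one of the following holds:*

$(\alpha)$ *every countably generated subalgebra of $\mathbb B\restriction b$ is a measure algebra;*

$(\beta)$ *every countably generated subalgebra of $\mathbb B\restriction b$ has a countable dense subset.*

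*Proof.*

*Stage A: the generic ultrapower.* Let $j:V\to M\subseteq V[G]$ be the generic ultrapower. The assumptions pass to each $\mathbb B\restriction b$ by 2.3(c). So assume that a fixed $\kappa$ is forced to be the critical point of $j$. We prove $(\alpha)$ or $(\beta)$ for $b=1$.

We use the following standard facts; see [Je03] and [GiSh 357]. By ccc, $M$ is transitive and closed under $\kappa$-sequences in $V[G]$. As $\mathbb B$ is atomless, $X$ is a union of at most $2^{\aleph_0}$ sets from $I$, so $\kappa\le2^{\aleph_0}$. For each real $z$, the map $j\restriction L[z]$ is a nontrivial embedding of $L[z]$ into itself. Set forcing adds no sharps for old reals, so every real has a sharp.

For a Borel relation $S$, say that $y$ *bounds* $Z$ if $xSy$ for all $x\in Z$. Let $\mathfrak b(S)$ be the least size of a subset of its domain with no bound. We write $\mathfrak b(=^\infty,h)$ and $\mathfrak b(\ne^*,h)$ for these relations on $\prod h$. By Bartoszyński's theorem [Ba87], $\mathfrak b(\ne^*,\omega)=\operatorname{non}(\mathcal M)$.

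$(*)_1$ (i) If some condition forces that the old members of the domain of $S$ have a bound, then $\mathfrak b(S)\ge\kappa$.

(ii) If $\mathfrak b(S)\ge\kappa$, then any $\le\kappa$ many $\mathbb B$-names of members of the domain are forced to be bounded by a single $\mathbb B$-name.

[Why? For (i), if $|Z|<\kappa$ then $j(Z)=Z$, which has a bound in $M$; use elementarity. For (ii), the values of the names form a set in $M$ of size $\le\kappa<j(\kappa)$ there.]

Let $\mathbb B_0=\{[\![\kappa\in j(A)]\!]:A\subseteq\kappa\}$. This is a $\sigma$-subalgebra of $\mathbb B$, hence complete. Its names of reals are exactly the names $F^*=j(F)(\kappa)$ for $F:\kappa\to\omega^\omega$. By elementarity, for Borel $D$:

$(*)_2$ If $[\![F^*\in D]\!]\ne0$, then some $F(\xi)\in D$. If $F(\xi)\in D$ for all large $\xi<\kappa$, then $\Vdash F^*\in D$.

From now on assume that $(\alpha)$ fails. Fix a countably generated subalgebra $\mathbb C\subseteq\mathbb B$ which is not a measure algebra. By 2.4, 2.5(a) and $(*)_1$:

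$(*)_3$ $\mathfrak b(=^\infty,h)\ge\kappa$ for every positive $h\in\omega^\omega$.

*Stage B: $\operatorname{non}(\mathcal M)\le\kappa$.*

Suppose first that a countably generated subalgebra of $\mathbb B_0$ guesses $\omega$, using the name $F^*$. By $(*)_2$, no real is eventually different from all $F(\xi)$, and we are done. So by 2.4 we may assume that all countably generated subalgebras of $\mathbb B_0$ are Maharam algebras.

$(*)_4$ One of them is not a measure algebra.

[Why? Suppose not. Let $F:\kappa\to2^\omega$ be injective. By $(*)_2$, $F^*$ is forced to be new. So its distribution $\lambda$, under a probability measure on the subalgebra it generates, has no atoms. Choose $\ell_n$ so that cylinders of length $\ell_n$ have $\lambda$-measure $\le2^{-n}$. Let
$$E=\Big\{(a,s)\in2^\omega\times\prod_n2^{\ell_n}:\exists^\infty n\ \ a\restriction\ell_n=s(n)\Big\}.$$
By $(*)_3$, choose $H(\zeta)$ for $\zeta<\kappa$ with $(F(\xi),H(\zeta))\in E$ for all $\xi<\zeta$. Let $\lambda'$ be the distribution of $H^*$.

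For each $s$, the set $\{a:(a,s)\in E\}$ is $\lambda$-null. By Fubini's theorem, the Borel set $D=\{a:\lambda'(E_a)=1\}$ is $\lambda$-null. But by $(*)_2$, every $F(\xi)$ belongs to $D$. So $\Vdash F^*\in D$, and $\lambda(D)=1$, a contradiction.]

$(*)_5$ $\mathfrak b<\kappa$.

[Why? Otherwise let $F:\kappa\to\omega^\omega$ be $<^*$-increasing. Then $\Vdash F(\xi)<^*F^*$ for every $\xi$. Let $\nu$ be a strictly positive continuous submeasure with $\nu(1)=1$ on the subalgebra generated by $F^*$. Let $k_n$ be least with $\nu[\![F^*(n)\le k_n]\!]\ge1/2$. By subadditivity, also $\nu[\![F^*(n)\ge k_n]\!]\ge1/2$.

So $[\![\exists^\infty n\ F^*(n)\ge k_n]\!]\ne0$. By $(*)_2$, for some $\xi$ the set $A=\{n:F(\xi)(n)\ge k_n\}$ is infinite. But $[\![\exists^\infty n\in A\ \ F^*(n)\le k_n]\!]\ne0$, contradicting $\Vdash F(\xi)<^*F^*$.]

Take an unbounded family of fewer than $\kappa$ positive functions. For each $h$ in it, apply 2.5(a) to the algebra from $(*)_4$ to get a name $F_h^*$. Given $e\in\omega^\omega$, choose $h$ in the family with $\{n:e(n)<h(n)\}$ infinite. Then $[\![F_h^*=^\infty e]\!]\ne0$, so some $F_h(\xi)=^\infty e$. Thus the $\kappa$ reals $F_h(\xi)$ witness $\operatorname{non}(\mathcal M)\le\kappa$.

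*Stage C: applying the minimax theorem.* We claim:

$\boxtimes$ For no $h:\omega\to(\omega+1)\setminus\{0\}$ are both $\mathfrak b(=^\infty,h)$ and $\mathfrak b(\ne^*,h)$ at least $\kappa$.

Suppose that both are. Represent a $\mathbb B$-name $\dot f$ of a member of $\prod h$ by codes for all the values $[\![\dot f(n)=k]\!]$. By 2.3(b) and its proof, these representations form a $\mathbf\Sigma^1_2$ set $\mathcal X=\mathcal Y$.

Let $R(\dot f,\dot e)$ say that there are $q\in\mathbb Q$ and $m$ with the following property. Whenever $n\ge m$, $p$ occurs in the code for $[\![\dot f(n)=k]\!]$, and $p'$ occurs in the code for $[\![\dot e(n)=k]\!]$, the conditions $q,p,p'$ have no common extension. As $\mathbb Q$ has analytic triples, $R$ is analytic. On $\mathcal X\times\mathcal Y$ it says that $[\![\dot f\ne^*\dot e]\!]\ne0$.

Apply 1.3. By Stage B, the set it produces has size $\le\kappa$.

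- If it is $\mathcal X_0$, then by $(*)_1$(ii) some $\dot e$ is forced to be eventually different from every member of $\mathcal X_0$. This contradicts 1.3(a).
- If it is $\mathcal Y_0$, then by $(*)_1$(ii) some $\dot f$ is forced to agree infinitely often with every member of $\mathcal Y_0$. This contradicts 1.3(b).

So $\boxtimes$ holds.

*Stage D: proof of $(\beta)$.* If $\mathbb C$ were a Maharam algebra, then 2.5(b), $(*)_1$ and $(*)_3$ would contradict $\boxtimes$. So by 2.4, $\mathbb C$ guesses $\omega$, and $\mathfrak b(=^\infty,\omega)\ge\kappa$. By $\boxtimes$,
$$\operatorname{non}(\mathcal M)=\mathfrak b(\ne^*,\omega)<\kappa .$$
Apply $(*)_1$(i) to the relation of belonging to a coded meager $F_\sigma$ set. It shows that no condition forces $V\cap2^\omega$ to be meager. Now 2.6 gives $(\beta)$. $\square_{3.1}$

**3.2 Conclusion.** *Let $\mathbb Q$ be Suslin ccc with analytic triples, and let $I$ be an $\aleph_1$-complete ideal on a set $X$.*

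1. *No atomless countably generated subalgebra of $\mathrm{ro}(\mathbb Q)$ is isomorphic to $\mathcal P(X)/I$. In particular, this applies to $\mathrm{ro}(\mathbb Q)$ if it is atomless and generated by a real.*
2. *If $\mathrm{ro}(\mathbb Q)\cong\mathcal P(X)/I$, then every real added by $\mathbb Q$ generates a Cohen or a random extension of $V$.*

*Proof.* 1) Otherwise take $b$ as in 3.1. The algebra $\mathbb B\restriction b$ is atomless and countably generated. So it is the random algebra in case $(\alpha)$ and the Cohen algebra in case $(\beta)$. It is also a quotient of a power set by an $\aleph_1$-complete ideal. By [GiSh 357], neither algebra is such a quotient.

2) Apply 3.1 to the atomless part of $\mathrm{ro}(\mathbb Q)$. $\square_{3.2}$

**3.3 Remark.** Relative to a measurable cardinal, countable generation cannot be dropped from 3.2(1), and both alternatives of 3.1 occur. Start with GCH and a measurable $\kappa$, and add $\kappa^+$ random or Cohen reals. By the classical results of Solovay and Prikry, $\kappa$ then carries an ideal whose quotient adds $2^{\aleph_0}$ random or Cohen reals, respectively. With the coordinates indexed by reals, both forcings are Suslin ccc with analytic triples.

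## §4 Without analytic triples

In [Sh 711, §1], a nep forcing which adds a dominating real is shown to force $\mathfrak b=\aleph_1$, under an absoluteness assumption on finite predense sets. For Suslin ccc forcing that assumption is unnecessary. We use the same idea of descending along a linear order, together with the boundedness theorem. For related results on Hechler reals see [BD85] and [GHS].

**4.1 Claim.** *Assume that $\mathbb Q$ is Suslin ccc and $p$ forces that $\dot d$ is a dominating real. Then $p$ forces $\mathfrak b=\aleph_1$.*

*Proof.* We may assume that $\dot d(n)>n$ is forced. Put $\dot y(0)=0$ and $\dot y(n+1)=\dot d(\dot y(n))$.

For a linear order $\prec$ on $\omega$ and $n<\omega$, define a descent as follows. Start with a new point $a_0$ above all of $\omega$. Let $a_{i+1}$ be the $\prec$-largest $k\le\dot y(n+i+1)$ with $k\prec a_i$, and stop if there is none. Let $\dot h_\prec(n)\le\omega$ be the number of steps. It is finite if $\prec$ is a well-order.

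$(*)$ If $\prec$ is ill-founded, then $p$ forces $\dot h_\prec(n)=\omega$ for all large $n$.

[Why? Let $J$ be the ill-founded part of $\prec$. It is a final segment with no least element. Choose $H\in V$ so that $H(m)\ge\min J$, and every $a\in J$ with $a\le m$ has a $\prec$-smaller member of $J$ which is $\le H(m)$. For large $n$ we have $\dot y(n+i+1)\ge H(\dot y(n+i))$ for all $i$. So the descent stays in $J$ forever.]

Fix a name $\dot g\in\omega^\omega$, and fix maximal antichains deciding $(\dot y\restriction k,\dot g\restriction k)$ for each $k$. The inequality $\dot h_\prec(n)>\dot g(n)$ is witnessed by initial segments of $\dot y$ and $\dot g$. So $q$ forces "$\dot h_\prec(n)\le\dot g(n)$ for all $n\ge m$" iff $q$ is incompatible with every member of these antichains which witnesses a failure.

Hence the set of orders $\prec$ for which there are such $m$ and $q\le p$ is analytic. By $(*)$ it consists of well-orders, so their types are bounded below $\omega_1$. Choose one well-order $\prec_\alpha$ of each infinite countable type $\alpha$. Then $p$ forces that no real dominates uncountably many of the $\dot h_{\prec_\alpha}$. $\square_{4.1}$

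**4.2 Conclusion.** *Let $\mathbb Q$ be any Suslin ccc forcing. Then $\mathrm{ro}(\mathbb Q)$ is not isomorphic to $\mathcal P(X)/I$, with $I$ an $\aleph_1$-complete ideal, in either of the following cases:*

(a) *some condition forces that $\mathbb Q$ adds a dominating real;*

(b) *$\mathrm{ro}(\mathbb Q)$ is atomless, is generated by a real $\dot\eta$, and has continuous reading of names. That is, for each name $\dot f$ of a real, densely many elements have the form $[\![\dot\eta\in K]\!]$ with $K$ closed and force $\dot f=F(\dot\eta)$ for a continuous $F$ on $K$.*

*Proof.* (a) Work below such a condition, with the notation of Stage A of 3.1. By $(*)_1$, $\mathfrak b\ge\kappa$, and so $\mathfrak b>\kappa$ is forced. This contradicts 4.1.

(b) Analytic triples were used only in Stage C, which we modify as follows. Let $\mathcal X$ be the set of pairs $(K,F)$, with $K$ closed, $[\![\dot\eta\in K]\!]\ne0$, and $F:K\to\prod h$ continuous. Let $\mathcal Y$ be the set of names $\dot e\in\prod h$, each given with maximal antichains deciding $(\dot\eta\restriction k,\dot e\restriction k)$ for all $k$. Both sets are $\mathbf\Sigma^1_2$.

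Let $R$ say that for some $q$ and $m$, the condition $q$ is incompatible with each member of these antichains which shows that $\dot\eta\notin K$, or that $F(\dot\eta)(n)=\dot e(n)$ for some $n\ge m$. This relation is analytic. On $\mathcal X\times\mathcal Y$ it says that $[\![\dot\eta\in K\text{ and }F(\dot\eta)\ne^*\dot e]\!]\ne0$.

Alternative 1.3(a) is refuted as before. To refute 1.3(b), take $\dot f$ as before and let $(K,F)$ read it continuously. The rest of the proofs of 3.1 and 3.2(1) is unchanged. $\square_{4.2}$

**4.3 Remark.** We do not know whether 3.2(1) holds for every Suslin ccc forcing generated by a real. A counterexample would add no dominating real, would lack continuous reading of names, and would not embed completely into any Suslin ccc forcing with analytic triples.

## References

[Ba87] T. Bartoszyński. Combinatorial aspects of measure and category. *Fund. Math.* 127:225–239, 1987.

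[BD85] J. Baumgartner and P. Dordal. Adjoining dominating functions. *J. Symbolic Logic* 50:94–101, 1985.

[FZ04] I. Farah and J. Zapletal. Between Maharam's and von Neumann's problems. *Math. Res. Lett.* 11:673–684, 2004.

[Fr73] H. Friedman. Countable models of set theories. In *Cambridge Summer School in Mathematical Logic*, Lecture Notes in Math. 337, 539–573. Springer, 1973.

[GiSh 357] M. Gitik and S. Shelah. Forcings with ideals and simple forcing notions. *Israel J. Math.* 68:129–160, 1989.

[GiSh 412] M. Gitik and S. Shelah. More on simple forcing notions and forcings with ideals. *Ann. Pure Appl. Logic* 59:219–238, 1993.

[GiSh 582] M. Gitik and S. Shelah. More on real-valued measurable cardinals and forcing with ideals. *Israel J. Math.* 124:221–242, 2001.

[GHS] M. Golshani, H. Horowitz and S. Shelah. On the classification of definable ccc forcing notions. arXiv:1610.07553.

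[Gu18] O. Guzmán. P-points, MAD families and cardinal invariants. arXiv:1810.09680.

[Je03] T. Jech. *Set Theory*, third edition. Springer, 2003.

[JuSh 292] H. Judah (J. Ihoda) and S. Shelah. Souslin forcing. *J. Symbolic Logic* 53:1188–1207, 1988.

[KR83] N. Kalton and J. Roberts. Uniformly exhaustive submeasures and nearly additive set functions. *Trans. Amer. Math. Soc.* 278:803–816, 1983.

[Sh 480] S. Shelah. How special are Cohen and random forcings. *Israel J. Math.* 88:159–174, 1994.

[Sh 630] S. Shelah. Properness without elementaricity. *J. Appl. Anal.* 10:169–289, 2004.

[Sh 666] S. Shelah. On what I do not understand (and have something to say). *Fund. Math.* 166:1–82, 2000.

[Sh 711] S. Shelah. Note on ω-nw-nep forcing notions. arXiv:math/0303293.

[So94] S. Solecki. Covering analytic sets by families of closed sets. *J. Symbolic Logic* 59:1022–1031, 1994.

[St84] J. Stern. On Lusin's restricted continuum problem. *Ann. of Math.* 120:7–37, 1984.

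[Ta08] M. Talagrand. Maharam's problem. *Ann. of Math.* 168:981–1009, 2008.

[To04] S. Todorcevic. A problem of von Neumann and Maharam about algebras supporting continuous submeasures. *Fund. Math.* 183:169–183, 2004.

[Ve05] B. Veličković. CCC forcing and splitting reals. *Israel J. Math.* 147:209–220, 2005.

[Za08] J. Zapletal. *Forcing Idealized*. Cambridge University Press, 2008.
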